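\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, cite}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\theparag. #1} \end{center}}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
UDC 512.542

\begin{center}
\textbf{Linear bounds for locally finite groups of finite $c$-dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

{\small Let $G$ be a locally finite group of $c$-dimension $k$ with locally soluble radical $R$. We prove that $G/R$ has $c$-dimension at most $38k$, and we find the order of growth of every bound in the structure theorem for such groups. In particular, $R$ has derived length at most $k/2+20$, which is sharp up to the additive constant, and the socle of $G/R$ has at most $k/2$ simple factors, which is sharp. We also show that the Borovik--Khukhro conjecture becomes true when the Hirsch--Plotkin radical is replaced by the second Hirsch--Plotkin radical.}

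\begin{center}\textbf{Introduction}\end{center}

The $c$-dimension $\cdim(G)$ of a group $G$, introduced in \cite{MS}, is the supremum of the numbers $m$ for which $G$ has a chain $C_0>C_1>\dots>C_m$ of centralizers of subsets. It does not increase on passing to a subgroup, but it may become infinite on passing to a quotient. This paper is concerned with the quantitative structure of locally finite groups of finite $c$-dimension.

Bryant and Hartley \cite{BH} showed that periodic locally soluble groups with the minimal condition on centralizers are soluble, and Khukhro \cite{Khukhro} bounded the derived length in terms of the $c$-dimension. Khukhro's paper also contains a conjecture on arbitrary locally finite groups. To state it, write $F(G)=F_1(G)$ for the Hirsch--Plotkin radical of $G$, define $F_i(G)$ by $F_{i+1}(G)/F_i(G)=F(G/F_i(G))$, let $E(G)$ be the product of the subnormal quasisimple subgroups of $G$, and put $F^*(G)=F(G)E(G)$.

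\smallskip
\noindent\textbf{The Borovik--Khukhro conjecture.} {\sl For locally finite groups $G$ of $c$-dimension $k$, the following numbers are bounded in terms of $k$:

$(1)$ the number of nonabelian composition factors of $G$;

$(2)$ the least index of an abelian subgroup in the quotient of $G/F(G)$ by $F^*(G/F(G))$.}
\smallskip

Buturlakin and Vasil'ev \cite{BV} proved (1) with the bound $5k$. Buturlakin, Revin and Vasil'ev \cite{BRV} refuted (2), proved it for finite groups with $F_3(G)$ in place of $F(G)$, and asked whether $F_2(G)$ suffices.

The general structure theorem is due to Buturlakin \cite{But} and, independently, to Borovik and Karhum\"aki \cite{BK}. Let $R$ be the locally soluble radical of $G$ and $H$ the socle of $\overline G=G/R$. Then $R$ is soluble of $k$-bounded derived length, $H$ is a product of finitely many linear simple groups, and $\overline G/H$ is finite. It is further shown in \cite{But} that $\lambda(H)$ is at most linear in $k$, that $\overline G/H$ has an abelian subgroup $A$ with $k$-bounded index and $k$-bounded $l(A)$, and that $\cdim(\overline G)$ is $k$-bounded. Here $l(X)$ is the greatest length of a chain of subgroups of $X$, and $\lambda(H)$ is a sum over the simple factors of $H$, to which a group of Lie type contributes its Lie rank, any other alternating group its degree, and a sporadic group $1$. None of these bounds is made explicit there. We prove the following.

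\begin{theorem}\label{t:Structure} Let $G$ be a locally finite group of $c$-dimension $k$, let $R$ be its locally soluble radical, and let $H$ be the socle of $\overline G=G/R$.

$(1)$ The derived length of $R$ is at most $k/2+20$. It is at most $k/2+1$ if $R$ is locally nilpotent.

$(2)$ $H$ is a direct product of at most $k/2$ linear simple groups, and $\lambda(H)\le 7k/2$.

$(3)$ $l(\overline G/H)\le 13k/4$, and $\overline G/H$ has an abelian subgroup of index at most $6^{k/2}\lfloor k/2\rfloor!$.

$(4)$ If $G\ne R$, then $G$ has at most $(5k-2)/8$ nonabelian composition factors.
\end{theorem}

Each of these bounds has the right order of growth. For every even $k>0$ there is a finite $p$-group of $c$-dimension $k$ and derived length $k/2+1$ (Proposition~\ref{p:Nilp}). The group $\Alt_5\wr\Sym_{k/2}$ has $c$-dimension exactly $k$ (Proposition~\ref{p:Wreath}). It follows that the bound $k/2$ in (2) is attained, that the bound in (4) is attained for infinitely many $k$, and that the bound on the index in (3) is sharp up to a factor exponential in $k$.

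Our second result makes the bound on $\cdim(\overline G)$ linear.

\begin{theorem}\label{t:main} Let $G$ be a locally finite group of $c$-dimension $k$ with locally soluble radical $R$. Then $\cdim(G/R)\le 38k$. The same bound holds for every section of $G$ that has no nontrivial locally soluble normal subgroups.
\end{theorem}

For $G=SL_2(7)^n$ we have $k=2n$ and $\cdim(G/R)\ge 4n$. So the best constant in Theorem~\ref{t:main} lies between $2$ and $38$. We have not determined it, nor do we claim that the constants $20$, $7/2$, $13/4$ and $6$ in Theorem~\ref{t:Structure} are best possible.

The proofs use the classification of finite simple groups. The upper estimates for $c$-dimension rest on the inequality $\cdim(GL_n)\le 2n-2$, which replaces the quadratic bound used in \cite{But} and is obtained by adapting an argument of Kionke and Schesler \cite{KS}. The lower estimates rest on a version of \cite[Lemma~3]{Khukhro} that is twice as strong and applies to sections. At the end of the paper we answer the question on $F_2(G)$ from \cite{BRV} in the affirmative, for all locally finite groups (Theorem~\ref{t:Fitting}).

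\sect{Preliminary results}

We write $\dl(X)$ for the derived length of $X$, $d(X)$ for its least number of generators, and $\Omega(n)$ for the number of prime factors of $n$ counted with multiplicity.

Call a sequence of pairs $(x_1,y_1),\dots,(x_m,y_m)$ of elements of $G$ a \emph{triangular system} if $[x_i,y_j]=1$ for $i<j$ and $[x_i,y_i]\ne1$ for all $i$.

\begin{lemma}\label{l:Basic} Let $G$ be a group.

$(1)$ $\cdim(G)\ge m$ if and only if $G$ has a triangular system of length $m$.

$(2)$ If $a\in G\setminus Z(G)$, then $\cdim(G)\ge\cdim(C_G(a))+2$.

$(3)$ If $G=A\times B$, then $\cdim(G)=\cdim(A)+\cdim(B)$.
\end{lemma}

\begin{proof} (1) For a triangular system, the subgroups $C_G(x_1,\dots,x_j)$, $0\le j\le m$, strictly decrease. Conversely, given centralizers $C_0>\dots>C_m$, choose $y_j\in C_{j-1}\setminus C_j$ and an element $x_j\in C_G(C_j)$ not commuting with $y_j$.

(2) Take $b$ with $[a,b]\neq1$. Put the pair $(a,b)$ before a triangular system of $C_G(a)$, and the pair $(b,a)$ after it.

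(3) The centralizers in $G$ are the products of a centralizer in $A$ and a centralizer in $B$.
\end{proof}

The next statement improves the bound $(l(G/N)+1)^2(\cdim(N)+1)$ of \cite{But}. For abelian $N$ it is \cite[Lemma 1.2]{BRV}.

\begin{prop}\label{p:Ext} If $N$ is normal in $G$, then $\cdim(G)\le\cdim(N)+2l(G/N)$.
\end{prop}

\begin{proof} Let $C_0>\dots>C_m$ be centralizers and put $D_i=C_G(C_i)$. For all but at most $2l(G/N)$ indices $i\ge1$ we have $C_{i-1}N=C_iN$ and $D_{i-1}N=D_iN$, that is,
$$C_{i-1}=C_i(C_{i-1}\cap N),\qquad D_i=D_{i-1}(D_i\cap N).$$
Fix such an $i$. If $C_{i-1}\cap N$ centralized $D_i\cap N$, it would centralize $D_i$ and so lie in $C_i$, giving $C_{i-1}=C_i$. Hence there are noncommuting elements $x_i\in D_i\cap N$ and $y_i\in C_{i-1}\cap N$. These pairs form a triangular system in $N$.
\end{proof}

The bilinear form in the next proof is the one used in \cite{KS} to bound the degree of a direct product of nonabelian groups.

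\begin{prop}\label{p:GL} For every field $F$,
$$\cdim(GL_n(F))\le 2n-2,\qquad \cdim(PGL_n(F))\le 2n-2+2\log_2n.$$
\end{prop}

\begin{proof} We may assume that $F$ is infinite. Let $(x_i,y_i)$, $1\le i\le m$, be a triangular system in $GL_n(F)$, and put $z_i=x_iy_i-y_ix_i\ne0$. A vector space over $F$ is not a finite union of proper subspaces. So there are a column $v$ and a row $\alpha$ such that $\alpha v=1$ and $\alpha z_iv\ne0$ for all $i$. The $m\times m$ matrix with entries $M_{ij}=\alpha(x_iy_j-y_jx_i)v$ is triangular with nonzero diagonal entries. The matrix $\pi=1-v\alpha$ has rank $n-1$, and
$$M_{ij}=(\alpha x_i)\pi(y_jv)-(\alpha y_j)\pi(x_iv).$$
Thus $M$ is the difference of two matrices of rank at most $n-1$, and $m\le 2n-2$.

Now take a strictly descending chain of centralizers in $PGL_n(F)$. Let $C_i$ and $D_i$ be the preimages in $GL_n(F)$ of its $i$th term and of the centralizer of that term. The subgroups $B_i=C_{GL_n(F)}(D_i)\le C_i$ form a descending chain with at most $2n-2$ strict steps. Each $c\in C_i$ defines a homomorphism $\chi_c\colon D_i\to F^*$ by $c^d=\chi_c(d)c$, and $c\mapsto\chi_c$ is a homomorphism with kernel $B_i$. So distinct cosets of $B_i$ in $C_i$ lie in distinct weight spaces of $D_i$ in the matrix algebra. Therefore
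$$\dim\operatorname{span}(C_i)=|C_i:B_i|\,\dim\operatorname{span}(B_i).$$
At a step with $B_{i-1}=B_i$ the left-hand side drops by a factor of at least $2$. It never increases and lies between $1$ and $n^2$, so there are at most $2\log_2n$ such steps.
\end{proof}

\begin{lemma}\label{l:Frattini} Let $X$ be a finite section of a locally finite group $G$. There is an epimorphism from a finite subgroup $\widehat X$ of $G$ onto $X$ under which every nilpotent normal subgroup of $X$ has nilpotent preimage.
\end{lemma}

\begin{proof} Among the finite subgroups mapping onto $X$, take one of least order. The kernel lies in its Frattini subgroup, and a normal subgroup that is nilpotent modulo the Frattini subgroup is nilpotent.
\end{proof}

Let $\delta(G)$ be the supremum of the numbers $m$ such that $G$ has a section $A\rtimes E$, where $A$ is a finite nilpotent group of odd order and $E$ is an elementary abelian group of order $2^m$ acting faithfully on $A$. Clearly $\delta$ does not increase on passing to sections, and $\delta(X\times Y)\ge\delta(X)+\delta(Y)$.

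\begin{prop}\label{p:Delta} If $G$ is locally finite, then $2\delta(G)\le\cdim(G)$.
\end{prop}

\begin{proof} Apply Lemma~\ref{l:Frattini} to a section $A\rtimes E$ as above. We obtain a finite subgroup $Y=P\rtimes Q$, where $P$ is nilpotent of odd order, $Q$ is a $2$-group, and $Q/C_Q(P)$ is elementary abelian of rank $m$. We show by induction on $|Y|$ that $\cdim(Y)\ge2m$ for every group of this form.

Let $m\ge1$. Then $Z=P\cap Z(Y)$ is a proper subgroup of $P$. Choose a chief factor $B/Z$ of $Y$ with $B\le P$. It is centralized by $P$, and $Q$ acts on it irreducibly through an elementary abelian $2$-group. So it has prime order, and $Q_1=C_Q(B/Z)$ has index at most $2$ in $Q$. By coprime action, $Q_1$ centralizes $B$.

Take $a\in B\setminus Z$. The map $g\mapsto[a,g]$ is a $Q_1$-equivariant homomorphism $P\to Z$ with kernel $P_1=C_P(a)$. Hence $Q_1$ centralizes $P/P_1$, and $C_{Q_1}(P_1)=C_Q(P)$ by coprime action. Thus $Q_1/C_{Q_1}(P_1)$ is elementary abelian of rank at least $m-1$. Since $P_1Q_1\le C_Y(a)<Y$, the claim follows from the inductive hypothesis and Lemma~\ref{l:Basic}(2).
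\end{proof}

We recall some facts on finite simple groups; see \cite[Chapters 2 and 5]{GLS}, in particular Theorems 2.4.7, 2.5.1 and 2.5.12 there. We count $\Alt_5$, $\Alt_6$ and $\Alt_8$ as groups of Lie type, and the Tits group as sporadic.

Let $S$ be of Lie type in characteristic $p$, with Cartan subgroup $T_S$. The abelian group $D_S\ge T_S$ of diagonal automorphisms is normalized by the group $\Phi_S$ of field automorphisms. The latter is cyclic, of order $f$ say, and its standard generator acts on $T_S$ by $x\mapsto x^p$. If $O_S$ is the image of $D_S$ in $\Out(S)$, then $O_S$ and $O_S\rtimes\Phi_S$ are normal in $\Out(S)$. The torus of a suitable rank one subgroup of $S$ is a cyclic subgroup of $T_S$ of order $(p^f-1)/c$ with $c\le3$. So $T_S$ has an element of order $z$ for every prime $z\ge5$ dividing $p^f-1$.

For the other nonabelian simple groups $|\Out(S)|\le2$, and we put $T_S=D_S=O_S=\Phi_S=1$. In all cases let $t(S)=|\Out(S):\Phi_S|$.

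\begin{lemma}\label{l:Simple} Let $S$ be a finite nonabelian simple group and $\delta=\delta(S)$.

$(1)$ $\delta\ge1$. If $S$ has Lie rank $s$, then $s\le2\delta$. If $S=\Alt_n$, then $n\le3\delta+4\le7\delta$.

$(2)$ $\cdim(S)\le62\delta$.

$(3)$ $\Omega(t(S))\le2\delta$ and $t(S)\le6^\delta$.
\end{lemma}

\begin{proof} (1) By the Baer--Suzuki theorem, an involution of $S$ inverts an element of odd prime order, so $\delta\ge1$. The group $\Alt_n$ contains $\Sym_{n-2}$, and hence a direct product of $\lfloor(n-2)/3\rfloor$ copies of $\Sym_3$.

Let $S$ have Lie rank $s\ge3$ and characteristic $p$. The diagram of its $(B,N)$-pair is a tree, so it has $\lceil s/2\rceil$ pairwise nonadjacent nodes. The corresponding rank one subgroups commute. If $p=2$, each of them contains $SL_2(2)\simeq\Sym_3$, and so $\delta\ge s/2$. If $p$ is odd, then $T_S$ acts faithfully on a Sylow $p$-subgroup, so $\delta$ is at least the $2$-rank of $T_S$. Now $T_S$ is the quotient of a direct product of $s$ cyclic groups of even order by the center of the universal group. That center is cyclic, except in type $D_s$ with $s\ge4$, where it has rank at most $2$. Again $\delta\ge s/2$.

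We note that $\delta\ge8$ for $S=E_8(q)$. For odd $q$ the group $T_S$ has $2$-rank $8$. For even $q$, eight pairwise orthogonal roots give eight commuting copies of $\Sym_3$.

(2) We use Proposition~\ref{p:GL}. For $\Alt_n\le GL_n(\mathbb Q)$ it gives $\cdim(S)\le14\delta$. A classical group of Lie rank $s$ embeds in $PGL_n$ with $n\le2s+2\le6\delta$, so $\cdim(S)\le4n\le24\delta$. The exceptional groups other than $E_7(q)$ and $E_8(q)$, as well as the Tits group, embed in $PGL_n$ with $n\le27$, so their $c$-dimension is less than $62$. For $E_7(q)\le PGL_{56}(q)$ we get $\cdim(S)<122$, while $\delta\ge4$. For $E_8(q)\le GL_{248}(q)$ we get $\cdim(S)\le494$, while $\delta\ge8$.

For the remaining sporadic groups we use $\cdim(S)\le\Omega(|S|)$. This number is less than $62$, except for the Baby Monster and the Monster, where it is $69$ and $95$. These two groups involve $\Alt_{12}$, so they have $\delta\ge3$.

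(3) If $S$ is not of Lie type or has Lie rank at most $2$, then $t(S)\le6$. If $S=D_4(q)$, then $t(S)$ divides $24$ and $\delta\ge2$. For all other groups of Lie rank $s\ge3$ we have $t(S)\le2(s+1)\le2^s\le4^\delta$.
\end{proof}

For a finite group $Q$ acting on a finite-dimensional vector space $V$, let $b(Q,V)$ be the greatest length of a chain of subspaces $C_V(Y)$ with $Y\le Q$. Equivalently, it is the greatest length of a chain of subgroups $C_Q(U)$ with $U\subseteq V$. It is unchanged by extension of scalars, and does not increase on passing to subgroups or submodules.

\begin{lemma}\label{l:qGroup} Let a nontrivial finite $q$-group $Q$ act faithfully on a vector space $V$ of characteristic different from $q$, and put $b=b(Q,V)$. Then $d(Q)\le3b-1$ and $\dl(Q)\le2+2\log_2b$.
\end{lemma}

\begin{proof} We may assume that the field is algebraically closed. Note that $b\ge1$. Let $U$ be any nontrivial irreducible submodule of $V$. We prove by induction on $|Q|$ that $d(Q)\le3b-1$ and $\dim U\le q^b$.

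Suppose that $Q_1\le Q$, that $U_1$ is a $Q_1$-submodule of $V$, and that $K=C_{Q_1}(U_1)$ is neither $1$ nor $Q_1$. Concatenating chains of stabilizers gives $b(Q_1/K,U_1)+b(K,V)\le b$. The inductive hypothesis for $Q_1/K$ and $K$ then yields
\begin{equation}\label{e:split} d(Q_1)\le3b-2,\qquad b(Q_1/K,U_1)\le b-1.\end{equation}

If $U$ is not faithful, we are done by taking $Q_1=Q$ and $U_1=U$. Let $U$ be faithful, so that $Z(Q)$ is cyclic. If $Q$ has no normal elementary abelian subgroup of order $q^2$, then it is cyclic, dihedral, semidihedral or generalized quaternion, and so $d(Q)\le2$ and $\dim U\le2$. If $E$ is such a subgroup, then $Q_1=C_Q(E)$ has index $q$. By Clifford's theorem, $U$ is induced from an irreducible $Q_1$-module $U_1$ on which $E$ acts by a nontrivial linear character. This character has a nontrivial kernel, so (\ref{e:split}) applies. Hence $d(Q)\le3b-1$ and, by induction, $\dim U=q\dim U_1\le q^b$.

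To bound the derived length, we may assume that $V$ is irreducible. Let $A$ be a maximal abelian normal subgroup of $Q$, so that $C_Q(A)=A$. The group $Q$ permutes the linear characters of $A$ occurring in $V$, and there are at most $q^b$ of them. Since $b(A,V)\le b$, we can choose at most $b$ of these characters whose kernels intersect trivially. An element fixing each of the chosen characters centralizes $A$. Hence $|Q:A|\le q^{b^2}$. So $Q/A$ has class at most $b^2$, and $\dl(Q/A)\le1+2\log_2b$.
\end{proof}

We shall also use the following known results.

\begin{lemma}\label{l:Known} $(1)$ \emph{\cite{CST}} $l(\Sym_n)\le3n/2$.

$(2)$ \emph{\cite[Lemma 1.4]{BV}} A subgroup of $\Sym_n$ has at most $(n-1)/4$ nonabelian composition factors.

$(3)$ \emph{\cite{Newman}} A soluble linear group of degree $n$ has derived length at most $5\log_9n+7$.
\end{lemma}

\begin{lemma}\label{l:Khukhro}\emph{\cite[Theorem 1]{Khukhro}} A periodic locally soluble group $Y$ of $c$-dimension at most $k$ is soluble, the rank of $Y/F(Y)$ is $k$-bounded, and $Y/F_2(Y)$ has an abelian subgroup of $k$-bounded index.
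\end{lemma}

\begin{lemma}\label{l:Qual}\emph{\cite[Theorem 1]{But}, \cite[Theorem 1]{BK}} In the notation of Theorem~\ref{t:Structure}, $C_{\overline G}(H)=1$, the group $\overline G/H$ is finite, and $H$ is a direct product of finitely many nonabelian simple groups, each of which is finite or of Lie type over a locally finite field.
\end{lemma}

\sect{Proof of Theorem \ref{t:main}}

We first treat finite sections. As in \cite{But}, field automorphisms are detected on Cartan subgroups and lifted by coprime action. To get a linear bound we do this for all simple factors at once, taking the primes in decreasing order.

\begin{prop}\label{p:main} Let $G$ be a locally finite group of $c$-dimension $k$, and let $X$ be a finite section of $G$ with trivial soluble radical. Then $l(X/\Soc(X))\le13k/4$, the group $X/\Soc(X)$ has an abelian subgroup of index at most $6^{k/2}\lfloor k/2\rfloor!$, and $\cdim(X)\le38k$.
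\end{prop}

\begin{proof} Let $L=\Soc(X)=S_1\times\dots\times S_n$ with $S_i$ simple. By Lemma~\ref{l:Simple}(1) and Proposition~\ref{p:Delta},
\begin{equation}\label{e:delta} n\le\sum_i\delta(S_i)\le k/2.\end{equation}
Write $T_i$, $D_i$, $O_i$, $\Phi_i$ for the groups attached to $S_i$ in Section 1. Let $p_i$ be the characteristic of $S_i$ when it is of Lie type, and identify $\Phi_i$ with $\mathbb Z/f_i\mathbb Z$ by means of its standard generator. Regard $X$ as a group of automorphisms of $L$, and $B=X/L$ as a subgroup of $\Out(L)$. The abelian subgroup $B\cap\prod\Phi_i$ has index at most $n!\prod t(S_i)$ in $B$. By Lemma~\ref{l:Simple}(3) and (\ref{e:delta}), this is at most $6^{k/2}\lfloor k/2\rfloor!$.

Consider the subnormal series $B\ge B_0\ge B_1\ge B_2$, where
$$B_0=B\cap\prod\Out(S_i),\qquad B_1=B\cap\prod O_i\Phi_i,\qquad B_2=B\cap\prod O_i.$$
The group $B/B_0$ embeds in $\Sym_n$, the number $|B_0/B_1|\,|B_2|$ divides $\prod t(S_i)$, and $A=B_1/B_2$ is naturally a subgroup of $\prod\Phi_i$. The function $l$ is additive in extensions, so Lemmas~\ref{l:Known}(1) and \ref{l:Simple}(3) give
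\begin{equation}\label{e:length} l(B)\le3n/2+k+l(A).\end{equation}

Let us show that $l(A)\le k+n$. The soluble group $Y=X\cap\prod D_i\Phi_i$ contains $\prod T_i$ and maps onto $A$. An element of $Y$ with image $(a_1,\dots,a_n)$ acts on $T_i$ by raising to the power $p_i^{a_i}$.

Consider all pairs $(i,e)$, where $e>2$ is a power of a prime $r$ and divides $f_i$. Since $e\ne1,2,6$, Zsigmondy's theorem gives a prime $z$ modulo which $p_i$ has order $e$. As $z\equiv1\pmod e$, we have $z>r$ and $z\ge5$. Choose an element $v(i,e)\in T_i$ of order $z$. It generates a normal subgroup of $Y$, and it is fixed by $(a_1,\dots,a_n)\in A$ exactly when $e$ divides $a_i$.

List the pairs so that $r$ does not increase and, for fixed $r$, the number $e$ does not decrease. The centralizers in $A$ of the initial segments of the resulting list of elements $v(i,e)$ form a descending chain. The index at the step $(i,e)$ divides $r$ if $e\ne4$, and divides $4$ if $e=4$. The last term has order dividing $2^{n'}$, where $n'$ is the number of $i$ with $f_i\equiv2\pmod4$. Hence $l(A)\le m+n$, where $m$ is the number of strict steps.

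Let $v_1,\dots,v_m$ be the elements at the strict steps. Let $z_j$ be the order of $v_j$ and $r_j$ the corresponding prime $r$. Thus $r_1\ge\dots\ge r_m$ and $z_j>r_j$, and some $r_j$-element of $A$ fixes $v_1,\dots,v_{j-1}$ but not $v_j$.

Take $\widehat Y\le G$ mapping onto $Y$ as in Lemma~\ref{l:Frattini}. It is soluble, so it has a family $\{P_r\}$ of pairwise permutable Sylow subgroups, one for each prime $r$. Since $P_{r_j}$ maps onto the Sylow $r_j$-subgroup of the abelian group $A$, there is $y_j\in P_{r_j}$ that fixes $v_1,\dots,v_{j-1}$ but not $v_j$. The subgroup $W_j=\langle y_{j+1},\dots,y_m\rangle$ fixes $v_j$. It lies in $\prod_{r\le r_j}P_r$, so its order is prime to $z_j$. The preimage of $\langle v_j\rangle$ in $\widehat Y$ is nilpotent, so its Sylow $z_j$-subgroup is normal in $\widehat Y$. By coprime action, this Sylow subgroup contains a preimage $x_j$ of $v_j$ that is centralized by $W_j$. The pairs $(x_j,y_j)$ form a triangular system in $G$. Hence $m\le k$, and $l(A)\le k+n$.

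Now (\ref{e:delta}) and (\ref{e:length}) give $l(B)\le2k+5n/2\le13k/4$. By Lemmas~\ref{l:Basic}(3) and \ref{l:Simple}(2), $\cdim(L)\le31k$. Proposition~\ref{p:Ext} yields $\cdim(X)\le31k+13k/2\le38k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:main}.} Let $X$ be a section of $G$ with no nontrivial locally soluble normal subgroups; $G/R$ is such a section. By Lemma~\ref{l:Basic}(1), it suffices to bound $\cdim(X_0)$ for finite subgroups $X_0$ of $X$. For each $1\ne x\in X_0$, the normal closure of $x$ in $X$ is not locally soluble, so finitely many conjugates of $x$ generate an insoluble group. Let $Y$ be the finite subgroup generated by $X_0$ and all the conjugating elements involved. Then $X_0$ meets the soluble radical $R(Y)$ trivially. So $X_0$ embeds in $Y/R(Y)$, and $\cdim(X_0)\le38k$ by Proposition~\ref{p:main}.\qed

\sect{Proof of Theorem \ref{t:Structure}}

We begin with the derived length. The use of an element of the second center in the nilpotent case is well known (cf.\ \cite{Khukhro}). The point of the following proof is that all the remaining terms of the derived series can be handled with a single chief factor.

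\begin{prop}\label{p:Derived} Let $G$ be a finite soluble group of $c$-dimension $k$ and derived length $d$. Then $d\le k/2+20$. If $G$ is nilpotent, then $d\le k/2+1$.
\end{prop}

\begin{proof} Call an index $j\le d-2$ \emph{good} if $Z_2(G^{(j)})>Z(G^{(j)})$. In that case a noncentral element of $Z_2(G^{(j)})$ centralizes $G^{(j+1)}$, so $\cdim(G^{(j)})\ge\cdim(G^{(j+1)})+2$ by Lemma~\ref{l:Basic}(2). If all indices are good, as they are for nilpotent $G$, then $k\ge2(d-1)$. Otherwise let $i\le d-2$ be the greatest index that is not good. Then
\begin{equation}\label{e:tail}\cdim(G^{(j)})\ge2(d-1-j)\quad\text{for all }j>i.\end{equation}

Put $N=G^{(i)}$ and $Z=Z(N)$. Let $V=A/Z$ be a chief factor of $G$ with $A\le N$. It is an elementary abelian $p$-group for some prime $p$, and $A$ is nilpotent. Put $X=G/C_G(V)$ and $e=\dl(X)$. Since $Z(N/Z)=1$, the group $N$ acts nontrivially on $V$, so $e>i$. Thus $G^{(e)}$ centralizes both $Z$ and $A/Z$, and so $G^{(e+1)}\le C_G(A)$. By (\ref{e:tail}), $\cdim(C_G(A))\ge2(d-e-2)$.

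As $X$ is irreducible on $V$, its Fitting subgroup is a nontrivial $p'$-group. Choose a prime $q$ for which $b=b(O_q(X),V)$ is greatest. A Sylow $q$-subgroup of the preimage of $O_q(X)$ in $G$ contains subgroups $Q_0>\dots>Q_b$ with $C_V(Q_0)<\dots<C_V(Q_b)$. By coprime action, there is $x_j\in C_{O_p(A)}(Q_j)$ whose image in $V$ is not fixed by $Q_{j-1}$. Choose $y_j\in Q_{j-1}$ not commuting with $x_j$. The pairs $(x_j,y_j)$, $1\le j\le b$, followed by any triangular system of $C_G(A)$, form a triangular system. Hence $k\ge b+2(d-e-2)$, that is,
\begin{equation}\label{e:dl} d\le k/2+2+e-b/2.\end{equation}

By Lemma~\ref{l:qGroup}, $\dl(F(X))\le2+2\log_2b$, and every Sylow subgroup of $F(X)$ has fewer than $3b$ generators. By Gasch\"utz's theorem, $X/F(X)$ acts faithfully on the quotient of $F(X)$ by the Frattini subgroup of $X$, and this quotient is a direct product of elementary abelian groups. So $X/F(X)$ embeds in a direct product of soluble linear groups of degree less than $3b$. By Lemma~\ref{l:Known}(3),
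$$e\le2+2\log_2b+5\log_9(3b)+7\le11.5+3.6\log_2b.$$
Since $3.6\log_2b-b/2<7$ for all $b\ge1$, inequality (\ref{e:dl}) gives $2d<k+41$, that is, $2d\le k+40$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:Structure}.} Part (1) follows from Proposition~\ref{p:Derived}, applied to the finite subgroups of $R$.

By Lemma~\ref{l:Qual}, $H=S_1\times\dots\times S_n$, where the $S_i$ are linear simple groups. Every infinite $S_i$ contains a finite simple group $S_i^0$ of the same Lie type. For finite $S_i$ put $S_i^0=S_i$. Proposition~\ref{p:Delta} gives $\sum\delta(S_i^0)\le k/2$, and (2) follows from Lemma~\ref{l:Simple}(1).

For (3) and (4) we may assume that $H\ne1$. By Theorem~\ref{t:main}, $\overline G$ has finite $c$-dimension. So there is a finite set $Y_0\subseteq H$ with $C_{\overline G}(Y_0)=C_{\overline G}(H)=1$. For each $y\in S_i$, the set $\{a\in S_i:[a,a^y]=1\}$ is Zariski closed in the linear group $S_i$. The intersection of these sets over all $y$ is $\{1\}$, because $S_i$ has no nontrivial abelian normal subgroups. The Zariski topology is Noetherian, so the intersection over some finite set $Y_i\subseteq S_i$ is already $\{1\}$.

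Since $\overline G/H$ is finite, there is a finite subgroup $Y$ that contains $Y_0,\dots,Y_n$ and satisfies $YH=\overline G$. Let $M$ be a minimal normal subgroup of $Y$. It does not centralize $Y\cap H$, so it lies in $H$. It is nonabelian by the choice of $Y_1,\dots,Y_n$. Thus $Y$ has trivial soluble radical, and $\overline G/H$ is a quotient of $Y/\Soc(Y)$. Now (3) follows from Proposition~\ref{p:main}.

By (\ref{e:delta}), $\Soc(Y)$ has at most $k/2$ simple factors. Their outer automorphism groups are soluble, so by Lemma~\ref{l:Known}(2) the group $Y/\Soc(Y)$ has at most $(k/2-1)/4$ nonabelian composition factors. Hence $G$ has at most $k/2+(k-2)/8=(5k-2)/8$ of them.\qed

\medskip

We turn to the examples announced in the introduction. The first one comes from triangular derivations, whose derived length is well known (cf.\ \cite{MP}).

\begin{prop}\label{p:Nilp} For every $d\ge1$ and every prime $p>2^{d-1}$, there is a finite $p$-group of derived length $d$ and $c$-dimension $2d-2$.
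\end{prop}

\begin{proof} Let $F=\mathbb F_p(x_1,\dots,x_d)$ and $\partial_i=\partial/\partial x_i$, and give $x_i$ the weight $2^{i-1}$. Let $L$ be the $\mathbb F_p$-span of the derivations $u\partial_i$, where $u$ is a monomial of weight less than $2^{i-1}$. These are all the monomial derivations that lower the weight, and none lowers it by more than $2^{d-1}$. So $L$ is a finite nilpotent Lie algebra of class at most $2^{d-1}$, and $L^{(d)}=0$. The element $\partial_d$ is central. The identity
$$[\partial_{j+1},\,x_{j+1}\cdots x_{i-1}\partial_i]=x_{j+2}\cdots x_{i-1}\partial_i\qquad(j+1<i)$$
shows, by induction on $j$, that $x_{j+1}\cdots x_{i-1}\partial_i\in L^{(j)}$ for $0\le j<i\le d$. Thus $\partial_d\in L^{(d-1)}$, and $L$ has derived length $d$.

For $C\subseteq L$, let $\rk C$ be the dimension of the $F$-span of $C$. If $C$ is a centralizer, then $1\le\rk C\le d$. Let $C_1\le C_2$ be centralizers in $L$, and put $D_i=C_L(C_i)$. Suppose that $\rk C_1=\rk C_2$ and $\rk D_1=\rk D_2$. Write an element $c\in C_2$ as $\sum f_jc_j$, where $f_j\in F$ and the $c_j\in C_1$ are linearly independent over $F$. For $\xi\in D_1$ we have $[\xi,c]=\sum\xi(f_j)c_j$. This vanishes for $\xi\in D_2$, so $D_2$ annihilates every $f_j$. So does $D_1$, since it has the same $F$-span. Hence $c\in C_L(D_1)=C_1$, and $C_1=C_2$.

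Consequently $\rk C-\rk C_L(C)$ is strictly increasing on centralizers, and chains of centralizers in $L$ have length at most $2d-2$. The Lazard correspondence \cite[Chapter 10]{KhBook} turns $L$ into a $p$-group with the same commuting pairs and the same derived length. Its $c$-dimension is at most $2d-2$, and equality holds by Proposition~\ref{p:Derived}.
\end{proof}

\begin{prop}\label{p:Wreath} $\cdim(\Alt_5\wr\Sym_n)=2n$.
\end{prop}

\begin{proof} The group $T=\Alt_5\simeq SL_2(4)$ has trivial center and $c$-dimension $2$. So the base group of $W=T\wr\Sym_n$ has $c$-dimension $2n$, and only the upper bound needs proof.

Let $I=\{1,\dots,n\}$. The group $W$ acts faithfully on $T\times I$, with $T$ acting regularly on each block $T\times\{i\}$. For $X\le W$, let $X(i)\le T$ be the group induced on the $i$th block by its stabilizer in $X$. If $C=C_W(X)$, then
\begin{equation}\label{e:local} C(i)=C_T(X(i)).\end{equation}
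Indeed, one inclusion is clear. For the other, place $t\in C_T(X(i))$ in the $i$th factor of the base group. Its distinct $X$-conjugates lie in distinct factors, and their product belongs to $C$.

Call an $X$-orbit in $I$ \emph{free} if $X(i)=1$ for its points $i$. Let $I_0(X)$ be the union of the free orbits of size $1$. Give weight $2$ to the free orbits of size greater than $1$, and weight $1$ to all other orbits. Let $g(X)$ be the sum of the weights, increased by $1$ if $I_0(X)\ne\varnothing$. Then $1\le g(X)\le n+1$. If $X_1\le X_2$, then $I_0(X_2)\subseteq I_0(X_1)$, and the weight of an $X_2$-orbit is at most the total weight of the $X_1$-orbits in it. So $g(X_2)\le g(X_1)$, and equality implies the following:

(a) if $I_0(X_1)\ne\varnothing$, then $I_0(X_2)\ne\varnothing$;

(b) every $X_2$-orbit is either an $X_1$-orbit of the same weight, or a free orbit consisting of two points of $I_0(X_1)$.

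It suffices to prove that $g(X)-g(C_W(X))$ is strictly decreasing on centralizers $X$. Suppose not. Then there are centralizers $X_1<X_2$ such that $g(X_1)=g(X_2)$ and $g(C_1)=g(C_2)$, where $C_j=C_W(X_j)$.

If $I_0(X_1)$ is nonempty, then it is a $C_1$-orbit and is not free. By (b) for the pair $C_2\le C_1$, it is also a $C_2$-orbit. Its subset $I_0(X_2)$ is $C_2$-invariant, and is nonempty by (a). So $I_0(X_1)=I_0(X_2)$ in all cases. Now (b) shows that $X_1$ and $X_2$ have the same orbits and the same free orbits in $I$. By symmetry, so do $C_1$ and $C_2$.

By (\ref{e:local}), $X_1(i)\le X_2(i)$ are centralizers in $T$. If one of them is trivial, so is the other. The same holds for being equal to $T$, since $X_j(i)=T$ means $C_j(i)=1$. As $\cdim(T)=2$, we get $X_1(i)=X_2(i)$, and then $C_1(i)=C_2(i)$. Hence $X_1$ and $X_2$ have the same orbits in $T\times I$, and so do $C_1$ and $C_2$.

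Take $x\in X_2$, $c\in C_1$ and $\omega\in T\times I$, and choose $c'\in C_2$ with $\omega c=\omega c'$. The element $c(c')^{-1}\in C_1$ fixes $\omega$, and hence every point of $\omega X_1=\omega X_2$. Therefore $\omega xc=\omega xc'=\omega c'x=\omega cx$. Thus $C_1$ centralizes $X_2$, contrary to $X_1<X_2$.
\end{proof}

For $G=\Alt_5\wr\Sym_n$ we have $k=2n$, the socle $H$ has $n$ simple factors, and $G/H\simeq\Sym_n$. Here $l(\Sym_n)\ge n-1$. An abelian subgroup of $\Sym_n$ has order at most the product of its orbit lengths, so its index is at least $n!/2^n$. For $n=5^t$, the iterated wreath product of $t+1$ copies of $\Alt_5$ lies between $H$ and $G$. It therefore has $c$-dimension $k=2n$, and it has $n+(n-1)/4=(5k-2)/8$ nonabelian composition factors. This justifies the claims made after Theorem~\ref{t:Structure}.

Finally, we combine Theorem~\ref{t:Structure} with Khukhro's theorem to answer the question from \cite{BRV}. The counterexamples in that paper show that $F_2(G)$ cannot be replaced by $F(G)$ below.

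\begin{theorem}\label{t:Fitting} Let $G$ be a locally finite group of $c$-dimension $k$, and put $\widetilde G=G/F_2(G)$. Then $\widetilde G/E(\widetilde G)$ has an abelian subgroup of $k$-bounded index.
\end{theorem}

\begin{proof} In this proof ``bounded'' means $k$-bounded. Keep the notation of Theorem~\ref{t:Structure}, and put
$$\widetilde R=R/F_2(G),\qquad C=C_{\widetilde G}(\widetilde R),\qquad Z=Z(\widetilde R)=C\cap\widetilde R.$$
By Lemma~\ref{l:Khukhro}, $R$ is soluble and the rank of $R/F(G)$ is at most some bounded number $\rho$.

First we show that $|\widetilde G:\widetilde RC|$ is bounded. Let $P$ be a finite subgroup of $G$ of prime power order, and put $Y=RP$. By Lemma~\ref{l:Khukhro}, $Y$ has a normal subgroup $Y_0$ of bounded index $s$ with $Y_0'\le F_2(Y)$. Let $M$ be the image of $R\cap Y_0$ in $\widetilde R$. Since $R\cap F_2(Y)=F_2(R)=F_2(G)$, the group $M$ is abelian, and $Y_0$ centralizes both $M$ and $\widetilde R/M$. So the image of $Y_0$ in $\Out(\widetilde R)$ is a section of $H^1(\widetilde R/M,M)$. This abelian group has exponent dividing $s$ and rank at most $s\rho$. Hence the image of $P$ in $\widetilde G/\widetilde RC\le\Out(\widetilde R)$ has order at most some bounded number $c$. Every finite subgroup of prime power order in $\widetilde G/\widetilde RC$ is such an image. So all finite subgroups of this locally finite group have order dividing $c!$, and $|\widetilde G:\widetilde RC|\le c!$.

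Next we show that $|Z\cap C'|$ is bounded. Take a chief series of $G$, possibly infinite, through $F(G)$ and $F_2(G)$, and consider its factors $V$ between these two subgroups. Each of them is an irreducible $\widetilde G$-module of dimension at most $\rho$ over a finite prime field. The group $\widetilde R$ acts faithfully on their direct sum. Indeed, otherwise the kernel would contain a nontrivial abelian normal subgroup $D/F_2(G)$ of $\widetilde G$. The chief series would then induce a central series in every finite subgroup of $D/F(G)$, contrary to the definition of $F_2(G)$.

Let $z\in Z\cap C'$. After extending scalars to the algebraic closure, $z$ acts on each $C$-composition factor of $V$ as a scalar of determinant $1$. So $z^{\rho!}$ is unipotent on $V$. By Clifford's theorem, the abelian normal subgroup $Z$ is completely reducible on $V$, so $z^{\rho!}$ is trivial on $V$. Thus $Z\cap C'$ has exponent dividing $\rho!$ and rank at most $\rho$, and its order is bounded.

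The group $C/Z$ is isomorphic to a normal subgroup of $\overline G$, which meets $H$ in a product of some of the simple factors of $H$. The derived subgroups of the preimages in $C$ of these factors are quasisimple and subnormal in $\widetilde G$. Their product $E$ is a perfect normal subgroup of $\widetilde G$ contained in $E(\widetilde G)$, and $C/EZ$ embeds in $\overline G/H$.

By Theorem~\ref{t:Structure}(3), there is a subgroup $C_0\ge EZ$ of bounded index in $C$ such that $C_0/EZ$ is abelian with at most $13k/4$ generators. Then $C_0'\le EZ\cap C'=E(Z\cap C')$. So $C_0/E$ has a derived subgroup of bounded order, and it is generated by its center and boundedly many elements. Hence its center $C_1/E$ has bounded index. By Lemma~\ref{l:Khukhro}, $\widetilde R$ has an abelian subgroup $A$ of bounded index. The subgroup $AC_1$ has bounded index in $\widetilde G$ and is abelian modulo $E$, which proves the theorem.
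\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A. Borovik, U. Karhum\"aki, Locally finite groups of finite centralizer dimension, J. Group Theory 22 (2019); arXiv:1804.07957.

\bibitem{BH} R.\,M. Bryant, B. Hartley, Periodic locally soluble groups with the minimal condition on centralizers, J. Algebra 61 (1979), 328--334.

\bibitem{But} A.\,A. Buturlakin, The structure of locally finite groups of finite $c$-dimension, J. Algebra Appl. 18 (2019), no. 12, 1950223; arXiv:1805.00910.

\bibitem{BRV} A.\,A. Buturlakin, D.\,O. Revin, A.\,V. Vasil'ev, Groups with bounded centralizer chains and the Borovik--Khukhro conjecture, J. Group Theory 21 (2018), 1095--1110; arXiv:1708.03057.

\bibitem{BV} A.\,A. Buturlakin, A.\,V. Vasil'ev, Locally finite groups with bounded centralizer chains, Algebra i Logika 52 (2013), 553--558; arXiv:1311.6903.

\bibitem{CST} P.\,J. Cameron, R. Solomon, A. Turull, Chains of subgroups in symmetric groups, J. Algebra 127 (1989), 340--352.

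\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The classification of the finite simple groups, Number 3, Amer. Math. Soc., Providence, 1998.

\bibitem{KhBook} E.\,I. Khukhro, $p$-Automorphisms of finite $p$-groups, Cambridge Univ. Press, Cambridge, 1998.

\bibitem{Khukhro} E.\,I. Khukhro, On solubility of groups with bounded centralizer chains, Glasgow Math. J. 51 (2009), 49--54.

\bibitem{KS} S. Kionke, E. Schesler, On representations of direct products and the bounded generation property of branch groups, arXiv:2301.01330.

\bibitem{MP} Ie.\,O. Makedonskyi, A.\,P. Petravchuk, On nilpotent and solvable Lie algebras of derivations, arXiv:1305.1174.

\bibitem{MS} A. Myasnikov, P. Shumyatsky, Discriminating groups and $c$-dimension, J. Group Theory 7 (2004), 135--142.

\bibitem{Newman} M.\,F. Newman, The soluble length of soluble linear groups, Math. Z. 127 (1972), 59--70.

\end{thebibliography}

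\end{document}
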